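# Conditional Probability Systems as Mixtures of Deterministic Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a stochastic choice rule that obeys the chain rule of conditional probability is a mixture of deterministic rules that obey it too. Yang and Brandenburger (2026) ask whether this is always so, particularly when the menus form a π-system. We show that it is so on every measurable space if there are countably many menus, if all menus are finite, or if menus are closed under countable unions. In general it is not, even on a π-system of subsets of the integers and even if signed mixtures are allowed. On rich domains closed under finite unions, a tightness axiom is necessary and sufficient for a representation. We also find exactly which σ-finite measures generate representable systems.

*Keywords:* Stochastic choice, conditional probability, Luce's choice axiom.

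## 1. Introduction

This paper studies the relation between consistency of a population and consistency of its members. Call a stochastic choice rule a *conditional probability system* (CPS) if choice probabilities on a smaller menu are obtained by conditioning those on a larger one whenever this is possible. A deterministic rule is a CPS exactly if removing unchosen alternatives never changes the choice. A population of such individuals need not generate a CPS. The question is whether every CPS can be generated by such a population.

Yang and Brandenburger (2026; YB henceforth) pose this question and leave it open. Its answer decides whether the second level of their hierarchy of choice rules coincides with the class of CPSs and, on π-systems, whether that level is characterized by independence of irrelevant alternatives. We settle it as follows.

First, the answer is affirmative for every countable family of menus, every family of finite menus, and every family closed under countable unions. In particular, it is affirmative whenever there are finitely many alternatives. No positivity, domination or topological assumption is needed, and the rule need not be a random utility model.

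Next, the answer is negative in general, including on π-systems. Give the integer $n$ weight $1/n$, and choose in proportion to weight from every nonempty set of finite total weight. This rule is a CPS, but it is not a mixture of deterministic CPSs, nor a signed mixture of them. Yet its restriction to any countable family of menus is such a mixture.

Finally, we identify the missing axiom. In the example, probability escapes from every fixed menu as menus grow. On a large class of domains, ruling this out is necessary and sufficient for a representation. For systems generated by a σ-finite measure, we obtain an explicit criterion in terms of its point masses.

Section 2 reviews earlier work. Section 3 states the model and the positive results. Section 4 contains the characterizations and counterexamples, and Section 5 concludes. Proofs are in Appendix A.

## 2. Related Literature

Conditional probability was axiomatized as a primitive by Rényi (1955). In choice theory, the chain rule is essentially the choice axiom of Luce (1959). If all finite menus are available and probabilities are positive, the axiom yields a single weight function, and the rule is a random utility model (Block and Marschak, 1960; see also Luce and Suppes, 1965, and Yellott, 1977). Cerreia-Vioglio et al. (2021) treat the case without positivity. These arguments use a large domain to compare all alternatives on a common scale. On an arbitrary domain there may be neither a common scale nor a random utility representation (Example 3.1).

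YB allow arbitrary domains and classify rules by how they are assembled from deterministic CPSs. Their Level 3 consists of all mixtures, and their Level 2 of mixtures that satisfy a condition called Conditional Consistency. They show that every Level 2 rule is a CPS, and that a mixture which generates a CPS is conditionally consistent. What remains is whether a CPS is a mixture at all. They also ask which rules on infinite sets are signed mixtures. Section 4 answers this second question for CPSs on the domains considered there.

Mixtures of deterministic rules are characterized by linear inequalities in McFadden and Richter (1990). Cohen (1980), Clark (1996) and McFadden (2005) study infinite settings, where countable additivity of the mixing measure requires care. Our counterexamples satisfy every restriction that involves only countably many menus.

Two of our tools are borrowed. The first is to couple many distributions through one Poisson process. This is the Poisson functional representation of Li and El Gamal (2018); see also Maddison (2016) and Angel and Spinka (2019). The second is to decompose a CPS into a well-ordered hierarchy of measures, as in Spohn (1986) and Halpern (2010). We prove the versions that we need. Our contribution is to show that the coupling produces deterministic CPSs, and to determine when its almost sure consistency can be made to hold on all menus at once.

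## 3. Existence of a Representation

### 3.1. The Model.

Let $(\Omega,\mathcal F)$ be a measurable space in which singletons are measurable. Let $\mathcal G\subseteq\mathcal F$ be a nonempty family of nonempty sets, called *menus*. We call $\mathcal G$ a *π-system* if every nonempty intersection of two menus is a menu. For probability measures $q,q'$, write $\|q-q'\|=\sup_{E\in\mathcal F}|q(E)-q'(E)|$.

**Definition 3.1.** A *stochastic choice rule* is a family $p=(p_G)_{G\in\mathcal G}$ of countably additive probability measures on $(\Omega,\mathcal F)$ with $p_G(G)=1$. It is a *CPS* if
$$
p_G(E)=p_G(F)\,p_F(E)\qquad\text{whenever } E\subseteq F\subseteq G,\quad E\in\mathcal F,\quad F,G\in\mathcal G. \tag{3.1}
$$

Equivalently, $p_F=p_G(\cdot\mid F)$ whenever $F\subseteq G$ and $p_G(F)>0$.

A *choice function* $c$ selects an element $c(G)\in G$ from each menu. The Dirac measures at these points form a CPS, called a *point CPS*, iff
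$$
F\subseteq G\ \text{ and }\ c(G)\in F\quad\Longrightarrow\quad c(F)=c(G),\qquad F,G\in\mathcal G. \tag{3.2}
$$
Necessity follows by taking $E=\{c(G)\}$ in (3.1), and sufficiency is immediate. Let $\mathcal C$ be the set of choice functions that satisfy (3.2). Call $c$ *well-ordered* if, for some well-ordering of $\Omega$, it selects the first element of every menu. These functions form a subset $\mathcal W\subseteq\mathcal C$.

Any set $\mathcal D$ of choice functions carries the σ-algebra generated by the sets $\{c\in\mathcal D:c(G)\in E\}$, where $G\in\mathcal G$ and $E\in\mathcal F$.

**Definition 3.2.** The rule $p$ is a *mixture over $\mathcal D$* if there is a probability measure $Q$ on $\mathcal D$ with
$$
p_G(E)=Q\{c:c(G)\in E\},\qquad G\in\mathcal G,\ E\in\mathcal F. \tag{3.3}
$$
It is a *signed mixture over $\mathcal D$* if (3.3) holds for a countably additive signed measure $Q$ of finite total variation. If $\mathcal D$ is not mentioned, then $\mathcal D=\mathcal C$.

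Our negative results remain true for any larger σ-algebra, since a representing measure could be restricted to this one.

### 3.2. A Common Source of Randomness.

Suppose for a moment that $\Omega$ is finite. Draw independent standard exponential variables $(e_\omega)_{\omega\in\Omega}$, and set
$$
X_G=\operatorname*{arg\,min}_{\omega:\ p_G(\{\omega\})>0}\ \frac{e_\omega}{p_G(\{\omega\})}. \tag{3.4}
$$
Then $X_G$ has law $p_G$. If $F\subseteq G$ and $X_G\in F$, then $p_G(F)>0$. Passing from $G$ to $F$ therefore multiplies all ratios in (3.4) that belong to $F$ by the same constant, so $X_F=X_G$. The random numbers are common to all menus, but each menu uses its own weights. Weights on menus that are not nested never have to be compared.

The same idea works on any measurable space.

**Lemma 3.1.** *For every CPS $p$, there are random elements $(X_G)_{G\in\mathcal G}$ on one probability space such that $X_G$ has law $p_G$ and, for each pair of menus $F\subseteq G$,*
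$$
\Pr\{X_G\in F,\ X_F\neq X_G\}=0.
$$

The exceptional null set depends on the pair $(F,G)$. Our first main result gives conditions under which this does no harm.

**Theorem 3.1.** *Every CPS on $\mathcal G$ is a mixture if any one of the following holds:*

**(i)** *$\mathcal G$ is countable.*

**(ii)** *Every menu is finite.*

**(iii)** *$\mathcal G$ is closed under countable unions.*

*In case (iii), every CPS is a mixture over $\mathcal W$.*

**Remark 3.1.** On these domains, YB's Level 2 therefore equals the class of CPSs. As YB point out, if the domain is also a π-system, this turns their Theorem 3 into a characterization of Level 2 by their generalized independence axiom (GIIA).

### 3.3. An Example.

In cases (i) and (ii), choice functions that maximize no ordering may be indispensable.

**Example 3.1.** Let $\Omega=\mathbb Z/5\mathbb Z$, and let the menus be the sets of at most three cyclically consecutive elements. They form a π-system. Choose from $\{i,i+1\}$ in proportions $9:1$ and from $\{i,i+1,i+2\}$ in proportions $81:9:1$. This rule is a CPS.

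No ordering ranks $i$ ahead of $i+1$ for all five values of $i$. Every random utility model thus satisfies $\sum_i p_{\{i,i+1\}}(\{i\})\le4$, whereas here the sum is $9/2$. Nevertheless, (3.4) represents the rule as a mixture of point CPSs.

## 4. Limits of the Representation

### 4.1. Tightness.

Let $G_1\subseteq G_2\subseteq\cdots$ be menus, and let $p$ be a CPS. By (3.1),
$$
a_m:=\lim_{n\to\infty}p_{G_n}(G_m)=\prod_{n\ge m}p_{G_{n+1}}(G_n). \tag{4.1}
$$
The $a_m$ are tails of one infinite product. Hence either $a_m\to1$, or $a_m=0$ for all $m$.

**Definition 4.1.** A CPS is *tight* if $a_m\to1$ along every increasing sequence of menus.

Failure of tightness is not always an obstacle. Uniform choice from finite subsets of $\mathbb N$ is not tight, but it is a mixture by Theorem 3.1. The obstacle appears when the domain has menus that collect the successive choices along an increasing sequence.

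**Definition 4.2.** The domain $\mathcal G$ is *rich* if, for all menus $G_1\subseteq G_2\subseteq\cdots$ and all points $x_n\in G_n$, there is a menu $H\subseteq\bigcup_nG_n$ such that
$$
x_n\in H\quad\text{and}\quad H\cap G_n\in\mathcal G\qquad\text{for infinitely many } n.
$$

Two classes of rich domains are worth noting.

- Suppose that singletons are menus, nonempty measurable subsets of menus are menus, and every countably infinite set contains an infinite menu. If some value occurs infinitely often in $(x_n)$, take its singleton as $H$. Otherwise take an infinite menu inside $\{x_1,x_2,\dots\}$.
- Suppose that the menus are the sets of positive and finite measure under a measure that vanishes on singletons. Take $H=G_1\cup\{x_1,x_2,\dots\}$.

Write $\mathcal G_\sigma$ for the family of nonempty countable unions of menus.

**Theorem 4.1.** *Let $\mathcal G$ be closed under finite unions, and let $p$ be a CPS. The following are equivalent:*

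**(a)** *$p$ is tight.*

**(b)** *$p$ extends to a CPS on $\mathcal G_\sigma$.*

**(c)** *$p$ is a mixture over $\mathcal W$.*

*If $\mathcal G$ is also rich, they are equivalent to each of the following:*

**(d)** *$p$ is a mixture.*

**(e)** *$p$ is a signed mixture.*

*If $\mathcal G$ is rich and $p$ is not tight, then there are menus $G_n$ such that $\|p_{G_n}-p'_{G_n}\|\to1$ for every mixture $p'$.*

On rich domains closed under finite unions, Level 2 is therefore the class of tight CPSs. Every other CPS is at the largest possible distance from Level 3.

### 4.2. Systems Generated by a Measure.

Let $\mu$ be a nonzero σ-finite measure on $(\Omega,\mathcal F)$. It generates the CPS
$$
\mathcal G^\mu=\{G\in\mathcal F:0<\mu(G)<\infty\},\qquad p^\mu_G(E)=\frac{\mu(E\cap G)}{\mu(G)}.
$$
This is Rényi's basic example and the general form of a Luce rule. Its domain need not be rich, but it admits a complete answer. For $\varepsilon>0$, let
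$$
A_\varepsilon=\{\omega:\mu(\{\omega\})\ge\varepsilon\}.
$$
This set is countable by σ-finiteness.

**Theorem 4.2.** *The following are equivalent:*

**(a)** *$p^\mu$ is a mixture.*

**(b)** *$p^\mu$ is a signed mixture.*

**(c)** *$\mu(\Omega\setminus A_\varepsilon)<\infty$ for some $\varepsilon>0$.*

### 4.3. Examples.

**Example 4.1.** Let $\Omega=\{1,2,\dots\}$ and $\mu(\{n\})=1/n$. The domain $\mathcal G^\mu$ is a π-system, is closed under finite unions, and contains all nonempty finite sets. Every alternative has positive probability in every menu that contains it. Each $A_\varepsilon$ is finite, so its complement has infinite measure. By Theorem 4.2, $p^\mu$ is not a mixture, nor a signed mixture. This answers YB's question in the negative for general π-systems.

The reason can be seen directly. Since all pairs and triples are menus, each $c\in\mathcal C$ maximizes a linear order. An infinite sequence of ever better alternatives would have a subsequence of finite weight, which would be a menu without a best element. So every individual has a favorite integer, which she chooses from $\{1,\dots,n\}$ for all large $n$. In any population, some integer is the favorite of a positive share. Under $p^\mu$, however, the probability of each fixed integer tends to zero.

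**Example 4.2.** Let $\mu$ be Lebesgue measure on $\mathbb R^d$. Uniform choice from the Borel sets of positive and finite volume is not a signed mixture. The same holds for every infinite σ-finite measure without point masses.

The last example shows that tightness does not suffice on π-systems that are not closed under unions.

**Example 4.3.** Let $\Omega$ be the vertex set of the following rooted tree. Level $0$ has $L_0=1$ vertex. Every vertex on level $n$ has $N_n=2^{n+3}L_n$ children, so that level $n+1$ has $L_{n+1}=N_nL_n$ vertices. The *star* $S_v$ consists of $v$ and its children. The menus are the singletons, the parent-child pairs, the stars, and the finite and infinite paths that start at the root. They form a π-system.

Give each vertex on level $n$ weight $2^{-n}$, and choose in proportion to weight. Every menu has finite weight, so this defines a CPS $p$. Stars and infinite paths are maximal menus. An increasing sequence of menus is therefore eventually constant or eventually consists of initial segments of one infinite path. Its union has finite weight in both cases, so $p$ is tight.

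Every $c\in\mathcal C$ satisfies $c(S_v)=v$ for some $v$. Suppose not. Starting from the root $v_0$, the recursion $v_{n+1}=c(S_{v_n})$ then traces an infinite path $P$. If $c(P)=v_m$, condition (3.2) forces the choice from $\{v_m,v_{m+1}\}$ to be both $v_m$ and $v_{m+1}$, a contradiction.

By countable subadditivity, every mixture $p'$ thus satisfies $\sum_vp'_{S_v}(\{v\})\ge1$. But
$$
\sum_vp_{S_v}(\{v\})=\sum_{n\ge0}\frac{2L_n}{2+N_n}<\sum_{n\ge0}2^{-n-2}=\frac12 .
$$
Hence $p$ is not a mixture.

## 5. Conclusion

The chain rule for a population can always be attributed to the same rule for its members if there are countably many menus, if menus are finite, or if they are closed under countable unions. It cannot be so attributed on general π-systems. We close with two comments.

**(1)** The failures in Section 4 cannot be detected from the choice probabilities on a countable family of menus considered in isolation. They arise because each individual must also make a consistent choice from every other menu, including menus assembled from her own choices.

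**(2)** Theorems 4.1 and 4.2 give exact criteria on their respective domains. We do not give one for every uncountable domain. Example 4.3 shows that such a criterion must involve more than tightness.

## Appendix A: Proofs

We begin with two lemmas used for existence.

**Lemma A.1.** *There is a probability space that carries, for each probability measure $q$ on $(\Omega,\mathcal F)$, an i.i.d. sequence $Z^q_1,Z^q_2,\dots$ with law $q$, such that the following holds. For each $q$ and each $F$ with $q(F)>0$, almost surely $Z_1^{q(\cdot\mid F)}$ is the first term of $(Z^q_n)_n$ that lies in $F$.*

*Proof.* By Zorn's lemma, there is a maximal family $(\nu_i)_{i\in I}$ of pairwise singular probability measures. Given $q$, let $q_i$ be its absolutely continuous part with respect to $\nu_i$. The $q_i$ are pairwise singular and each is at most $q$, so their finite sums are at most $q$. Hence $I(q)=\{i:q_i\ne0\}$ is countable, and $r=q-\sum_iq_i$ is a nonnegative measure. For every $i$ we have $r\le q-q_i$, so $r$ is singular to $\nu_i$. Maximality gives $r=0$. For $i\in I(q)$, fix a finite density $f_i^q=dq_i/d\nu_i$.

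Independently for each $i\in I$, take an i.i.d. sequence $(Y_{i,n})_n$ with law $\nu_i$ and, independently of it, the arrival times $(T_{i,n})_n$ of a unit rate Poisson process. The points $(Y_{i,n},T_{i,n})_n$ form a Poisson process with intensity $\nu_i\otimes\lambda$, where $\lambda$ is Lebesgue measure on $(0,\infty)$.

For $i\in I(q)$, discard the points with $f_i^q(Y_{i,n})=0$ and give the others the score
$$
S^q_{i,n}=T_{i,n}/f_i^q(Y_{i,n}).
$$
The expected number of retained points with location in $E$ and score at most $s$ is
$$
\sum_{i\in I(q)}\int_E s f_i^q\,d\nu_i=s\,q(E).
$$
Measurable images and countable independent superpositions of Poisson processes are Poisson (Last and Penrose, 2017). The pairs $(Y_{i,n},S^q_{i,n})$ therefore form a Poisson process with intensity $q\otimes\lambda$. This is the law of a unit rate process with i.i.d. marks drawn from $q$. Let $Z^q_1,Z^q_2,\dots$ be the locations in order of increasing score, defined arbitrarily on the null set where this ordering fails to exist. They are i.i.d. with law $q$.

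Now let $q'=q(\cdot\mid F)$. Then $q'_i=\mathbf 1_Fq_i/q(F)$. Thus $I(q')\subseteq I(q)$, and $f_i^{q'}=\mathbf 1_Ff_i^q/q(F)$ holds $\nu_i$-almost everywhere for $i\in I(q)$, where we set $f_i^{q'}=0$ for $i\notin I(q')$. Almost surely, these identities hold at all of the countably many points $Y_{i,n}$ with $i\in I(q)$. The points retained for $q'$ are then exactly those retained for $q$ that lie in $F$, and their scores are multiplied by $q(F)$. The claim follows. ∎

**Lemma A.2.** *Let $X=(X_G)_{G\in\mathcal G}$ be random elements with laws $p_G$, and let $\mathcal D$ be a set of choice functions. Suppose that for each countable $\mathcal G_0\subseteq\mathcal G$ there is an event of probability one on which $(X_G)_{G\in\mathcal G_0}$ is the restriction of some member of $\mathcal D$. Then $p$ is a mixture over $\mathcal D$.*

*Proof.* The measurable subsets of $\mathcal D$ are the sets $B\cap\mathcal D$ with $B$ in the product σ-algebra of $\Omega^{\mathcal G}$. Membership in such a $B$ depends on countably many coordinates. The hypothesis therefore gives
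$$
B\cap\mathcal D=\emptyset\quad\Longrightarrow\quad\Pr\{X\in B\}=0. \tag{A.1}
$$
Set $Q(B\cap\mathcal D)=\Pr\{X\in B\}$. Applying (A.1) to symmetric differences shows that $Q$ is well defined. Applying it to pairwise intersections shows that $Q$ is countably additive. Thus $Q$ is a probability measure, and it satisfies (3.3). ∎

**Proof of Lemma 3.1.** Put $X_G=Z_1^{p_G}$, and let $F\subseteq G$. If $p_G(F)=0$, then $X_G\notin F$ almost surely. Otherwise $p_F=p_G(\cdot\mid F)$. By Lemma A.1, $X_F$ is almost surely the first term of $(Z_n^{p_G})_n$ in $F$. This term is $X_G$ whenever $X_G\in F$. ∎

**Proof of Theorem 3.1.** Let $X_G=Z_1^{p_G}$, and fix a countable $\mathcal G_0\subseteq\mathcal G$. In each case we verify the hypothesis of Lemma A.2.

(i) There are countably many requirements of the form $X_G\in G$ or (3.2), and each holds almost surely. Hence $X\in\mathcal C$ almost surely.

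(ii) The product $\Pi=\prod_{G\in\mathcal G}G$ of finite discrete spaces is compact. Each instance of (3.2) involves two coordinates, so $\mathcal C$ is closed in $\Pi$.

Let $\mathcal G_1\subseteq\mathcal G$ be finite, and let $a$ be a value that $(X_G)_{G\in\mathcal G_1}$ takes with positive probability. For finite $\mathcal G_2\supseteq\mathcal G_1$, let $K(\mathcal G_2)$ be the set of $c\in\Pi$ that agree with $a$ on $\mathcal G_1$ and satisfy (3.2) for pairs in $\mathcal G_2$. This set is closed, and it is nonempty by Lemma 3.1. These sets shrink as $\mathcal G_2$ grows, so they have the finite intersection property. By compactness, $a$ extends to a member of $\mathcal C$.

The family $\mathcal G_0$ has countably many finite subfamilies. Almost surely, $X$ takes a value of positive probability on each of them. On that event, the closed sets
$$
\{c\in\mathcal C:c(G)=X_G\text{ for all }G\in\mathcal G_1\},\qquad \mathcal G_1\subseteq\mathcal G_0\text{ finite},
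$$
have the finite intersection property. A second use of compactness gives a member of $\mathcal C$ that agrees with $X$ on $\mathcal G_0$.

(iii) Partition $\mathcal G_0$ into layers by transfinite recursion. Given the layers $\mathcal L_\zeta$ for $\zeta<\xi$, let $\mathcal H_\xi$ consist of the members of $\mathcal G_0$ that belong to none of them. If $\mathcal H_\xi$ is nonempty, set
$$
U_\xi=\bigcup_{G\in\mathcal H_\xi}G,\qquad \mathcal L_\xi=\{G\in\mathcal H_\xi:p_{U_\xi}(G)>0\}.
$$
Here $U_\xi$ is a menu by assumption, and $\mathcal L_\xi$ is nonempty by countable additivity. The recursion therefore exhausts $\mathcal G_0$ at a countable ordinal.

Write $Z_{\xi,n}=Z_n^{p_{U_\xi}}$, and let $G\in\mathcal L_\xi$. For $\zeta<\xi$ we have $p_{U_\zeta}(G)=0$, so almost surely no $Z_{\zeta,n}$ lies in $G$. Also $p_G=p_{U_\xi}(\cdot\mid G)$, so almost surely $X_G$ is the first term of $(Z_{\xi,n})_n$ in $G$. These are countably many statements, so they hold simultaneously with probability one.

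Order the points that occur among the $Z_{\xi,n}$ by their first occurrence in the lexicographic order of $(\xi,n)$. Place all other points after them, in any well-ordering. This is a well-ordering of $\Omega$ under which $X_G$ is the first element of $G$ for every $G\in\mathcal G_0$. Lemma A.2 applies with $\mathcal D=\mathcal W$, and hence also with $\mathcal D=\mathcal C$. ∎

The next two lemmas are used for necessity. In both, $G_1\subseteq G_2\subseteq\cdots$ are menus.

**Lemma A.3.** *Let $c\in\mathcal C$. Suppose that a menu $H\subseteq\bigcup_nG_n$ satisfies $c(G_n)\in H$ and $H\cap G_n\in\mathcal G$ for infinitely many $n$. Then $c(G_n)$ is eventually constant.*

*Proof.* Let $x=c(H)$, and choose $m$ with $x\in G_m$. Take any $n\ge m$ with the stated property. The menu $H\cap G_n$ contains both $x$ and $c(G_n)$. Applying (3.2) to its inclusions in $H$ and in $G_n$ gives
$$
x=c(H\cap G_n)=c(G_n).
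$$
Thus $c(G_n)=x$ for arbitrarily large $n$. By (3.2), $c(G_k)=x$ for every $k\ge m$. ∎

**Lemma A.4.** *Let $p'$ be a signed mixture over $\mathcal D$, and suppose that $c(G_n)$ is eventually constant for each $c\in\mathcal D$. Then $\lim_m\lim_np'_{G_n}(G_m)=1$.*

*Proof.* Let $Q$ represent $p'$, and let $x(c)$ be the eventual value of $c(G_n)$. The indicator of $\{c:c(G_n)\in G_m\}$ converges pointwise in $n$ to that of $D_m=\{c:x(c)\in G_m\}$. Dominated convergence with respect to $|Q|$ gives $\lim_np'_{G_n}(G_m)=Q(D_m)$. The sets $D_m$ increase to $\mathcal D$, and $Q(\mathcal D)=p'_{G_1}(G_1)=1$. ∎

**Proof of Theorem 4.1.** (a) ⇒ (b). By closure under finite unions, each $U\in\mathcal G_\sigma$ is the union of an increasing sequence of menus $(G_n)$. Call such a sequence an *exhaustion* of $U$. For $n\ge m$, (3.1) and (4.1) give
$$
\|p_{G_n}-p_{G_m}\|=1-p_{G_n}(G_m)\le1-a_m .
$$
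By tightness, $p_{G_n}$ converges in total variation to a probability measure $q$, and $q(U)=1$. Passing to the limit in (3.1) shows that
$$
p_F=q(\cdot\mid F)\quad\text{for every menu $F$ that is contained in some $G_n$ and has } q(F)>0. \tag{A.2}
$$

Let $V\subseteq U$ be another member of $\mathcal G_\sigma$, with exhaustion $(F_n)$ and limit $r$. Let $q^*$ be the limit along the exhaustion $(F_n\cup G_n)$ of $U$. Applying (A.2) to this exhaustion gives $p_{G_n}=q^*(\cdot\mid G_n)$ for large $n$. Therefore $q=q^*(\cdot\mid U)=q^*$. If $q(V)>0$, it likewise gives $p_{F_n}=q(\cdot\mid F_n)$ for large $n$, so that
$$
r=q(\cdot\mid V). \tag{A.3}
$$
Taking $V=U$ shows that $q$ does not depend on the exhaustion. Define $\bar p_U=q$. Constant exhaustions show that $\bar p$ extends $p$, and (A.3) shows that $\bar p$ is a CPS.

(b) ⇒ (c). The family $\mathcal G_\sigma$ is closed under countable unions. Apply Theorem 3.1(iii) to the extension, and restrict the choice functions to $\mathcal G$.

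(c) ⇒ (a). Let $(G_n)$ be increasing. Under a well-ordering, the first element of $\bigcup_nG_n$ belongs to some $G_m$ and is chosen from every $G_n$ with $n\ge m$. Apply Lemma A.4 with $\mathcal D=\mathcal W$.

The implications (c) ⇒ (d) ⇒ (e) are immediate. Suppose now that $\mathcal G$ is rich. For any increasing $(G_n)$ and any $c\in\mathcal C$, Definition 4.2 with $x_n=c(G_n)$ supplies the menu required in Lemma A.3. Hence Lemma A.4 applies with $\mathcal D=\mathcal C$, which proves (e) ⇒ (a).

Finally, if $p$ is not tight, there is an increasing sequence with $\lim_np_{G_n}(G_m)=0$ for all $m$. For any mixture $p'$ and any $m$,
$$
\liminf_n\|p_{G_n}-p'_{G_n}\|\ \ge\ \lim_n\big(p'_{G_n}(G_m)-p_{G_n}(G_m)\big)=\lim_np'_{G_n}(G_m).
$$
By Lemma A.4, the right side tends to one as $m\to\infty$. ∎

**Proof of Theorem 4.2.** The implication (a) ⇒ (b) is immediate.

(b) ⇒ (c). Suppose that $\mu(\Omega\setminus A_\varepsilon)=\infty$ for every $\varepsilon>0$. Starting from $G_0=\emptyset$, use σ-finiteness to choose measurable sets
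$$
B_n\subseteq\Omega\setminus(A_{2^{-n}}\cup G_{n-1}),\qquad 1\le\mu(B_n)<\infty,
$$
and put $G_n=G_{n-1}\cup B_n$. For $n\ge1$ these are increasing menus with $\mu(G_n)\to\infty$. Hence
$$
\lim_np^\mu_{G_n}(G_m)=0\qquad\text{for all } m. \tag{A.4}
$$

Fix $c\in\mathcal C$. For $n\ge2$, (3.2) shows that $c(G_n)$ either equals $c(G_{n-1})$ or lies in $B_n$. In the second case its mass is less than $2^{-n}$. The measurable set $H=G_1\cup\{c(G_n):n\ge1\}$ therefore satisfies
$$
0<\mu(G_1)\le\mu(H\cap G_n)\le\mu(H)\le\mu(G_1)+\sum_{k\ge2}2^{-k}<\infty .
$$
So $H$ and all the $H\cap G_n$ are menus. By Lemma A.3, $c(G_n)$ is eventually constant. Since $c$ was arbitrary, Lemma A.4 and (A.4) show that $p^\mu$ is not a signed mixture.

(c) ⇒ (a). Let $B=\Omega\setminus A_\varepsilon$ have finite measure. Take a Poisson process on $\Omega\times(0,\infty)$ with intensity $\mu\otimes\lambda$, realized as countably many random points, and regard the second coordinate as an arrival time. Almost surely all arrival times are distinct, and each of the countably many sets $B$ and $\{a\}$, $a\in A_\varepsilon$, receives only finitely many arrivals in every bounded time interval. Restrict attention to this event.

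Order the points of $\Omega$ that ever arrive by their first arrival time. Place the remaining points after them according to a fixed well-ordering. Every menu has finite measure, so it contains only finitely many points of $A_\varepsilon$. It therefore receives finitely many arrivals in every bounded time interval. Consequently every menu $G$ has a first element $c(G)$, and the function $c$ satisfies (3.2) on all menus simultaneously.

For fixed $G$, the point $c(G)$ is the location of the first arrival in $G$ if there is one, and is a fixed point of $G$ otherwise. It is thus measurable. Since $0<\mu(G)<\infty$, there is an arrival in $G$ almost surely, and the location of the first one has law $\mu(\cdot\mid G)$. The law of $c$ is the required measure $Q$. ∎

## References

Angel, O., and Y. Spinka (2019): "Pairwise Optimal Coupling of Multiple Random Variables," arXiv preprint.

Block, H. D., and J. Marschak (1960): "Random Orderings and Stochastic Theories of Responses," in *Contributions to Probability and Statistics*. Stanford University Press.

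Cerreia-Vioglio, S., P. O. Lindberg, F. Maccheroni, M. Marinacci, and A. Rustichini (2021): "A Canon of Probabilistic Rationality," *Journal of Economic Theory*, 196.

Clark, S. A. (1996): "The Random Utility Model with an Infinite Choice Space," *Economic Theory*, 7.

Cohen, M. A. (1980): "Random Utility Systems: The Infinite Case," *Journal of Mathematical Psychology*, 22.

Halpern, J. Y. (2010): "Lexicographic Probability, Conditional Probability, and Nonstandard Probability," *Games and Economic Behavior*, 68.

Last, G., and M. Penrose (2017): *Lectures on the Poisson Process*. Cambridge University Press.

Li, C. T., and A. El Gamal (2018): "Strong Functional Representation Lemma and Applications to Coding Theorems," *IEEE Transactions on Information Theory*, 64.

Luce, R. D. (1959): *Individual Choice Behavior*. Wiley.

Luce, R. D., and P. Suppes (1965): "Preference, Utility, and Subjective Probability," in *Handbook of Mathematical Psychology*, Vol. III. Wiley.

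Maddison, C. J. (2016): "A Poisson Process Model for Monte Carlo," in *Perturbations, Optimization, and Statistics*. MIT Press.

McFadden, D. (2005): "Revealed Stochastic Preference: A Synthesis," *Economic Theory*, 26.

McFadden, D., and M. K. Richter (1990): "Stochastic Rationality and Revealed Stochastic Preference," in *Preferences, Uncertainty, and Optimality*. Westview Press.

Rényi, A. (1955): "On a New Axiomatic Theory of Probability," *Acta Mathematica Academiae Scientiarum Hungaricae*, 6.

Spohn, W. (1986): "The Representation of Popper Measures," *Topoi*, 5.

Yang, E., and A. Brandenburger (2026): "A Conditional Probability Hierarchy for Stochastic Choice," arXiv:2607.19511.

Yellott, J. I. (1977): "The Relationship between Luce's Choice Axiom, Thurstone's Theory of Comparative Judgment, and the Double Exponential Distribution," *Journal of Mathematical Psychology*, 15.
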